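\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Adiabatic Mixing Always Cools a Repulsive Fermi Gas in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the adiabatic mixing of separated components of a Fermi gas without a
mean-field approximation. For repulsive contact interactions in one dimension we
show from the thermodynamic Bethe ansatz that mixing cools at every coupling,
every temperature and every set of populations. For $\nu$ equally populated
components the temperature falls by more than a factor $\nu$. Two equal
components separated by a magnetic field gradient of any strength end below two
thirds of their initial temperature. For the attractive gas in three dimensions
we show that, deep on the molecular side of the resonance, there are at least
three inversion temperatures between heating and cooling.
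\end{abstract}

\maketitle

An ultracold gas is almost isolated from its surroundings, so a slow change of
its Hamiltonian conserves the entropy and changes the temperature. Several
cooling methods rest on this fact. They include sweeps across a Feshbach
resonance \cite{Carr,Williams}, the removal of a field gradient that keeps two
spin states apart \cite{Weld,Medley}, and the transfer of entropy to the spins of
atoms with many internal states \cite{Hazzard,Bonnes,Taie}. Interactions can help
or spoil such a process. Zhou, Cai, Zou and Guo \cite{Zhou} examined the mixing of
two separated Fermi gases that attract each other. Their three-dimensional
mean-field calculation gives heating at low temperature and cooling above an
inversion temperature. They left open what happens for repulsion, where
mean-field theory is unreliable.

Here we settle the repulsive problem in one dimension, where gases with up to six
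components have been realized \cite{Pagano}. The mixed gas is solvable
\cite{Yang,Gaudin,Sutherland}, and its thermodynamics is given by an infinite set
of nonlinear integral equations \cite{Takahashi,Lai,Schlottmann,Lee}. These have
been expanded in limiting regimes \cite{Lee2,Jiang}, and for two components an
equivalent finite set has been solved numerically \cite{Patu}. We know of no
earlier bound on the final temperature that covers all couplings and
temperatures. We obtain one from the convexity of the equations, and it shows that
the repulsive gas has no inversion temperature.

We begin with the uniform repulsive gas, state the two inequalities that control
its final temperature, and derive them in four steps. We then turn to attraction
in the three-dimensional setting of Ref.~\cite{Zhou}. After that we treat
separation by a field gradient, and we close with the limitations of the results.

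Consider $\nu\geq2$ species of fermions with Hamiltonian
\begin{equation}
H=-\sum_i\frac{\partial^2}{\partial x_i^2}+2c\sum_{i<j}\delta(x_i-x_j),
\qquad c>0 .
\end{equation}
We set $\hbar=k_B=1$ and the atomic mass to $1/2$. In configuration (a) each
species has its own compartment, and all compartments have the same temperature
and pressure, hence the same density $n$. In configuration (b) the species share
the whole length, at total density $n$. Write $s_a(T)$ and $s_b(T)$ for the
entropies per unit length. The initial and final temperatures are related by
$s_b(T_f)=s_a(T_i)$.

Identical fermions do not feel the contact force, so (a) is an ideal spinless gas.
Let $f(p)$ be its Fermi distribution and $\ell(p)=-\ln[1-f(p)]$. With
$h(f)=-f\ln f-(1-f)\ln(1-f)$, we have
\begin{align}
s_a(T)&=\int\frac{dp}{2\pi}\,f(p)\,g(\ell(p)),\\
g(\ell)&=\frac{h(1-e^{-\ell})}{1-e^{-\ell}}
=\frac{\ell}{e^\ell-1}-\ln(1-e^{-\ell}).
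\end{align}
The function $g$ is strictly decreasing, since
$g'=-\ell/[4\sinh^2(\ell/2)]$.

Our main result holds for all $c>0$, $n>0$ and $T>0$. For arbitrary nonzero
populations,
\begin{equation}
s_b(T)>s_a(T).
\label{main1}
\end{equation}
For equal populations,
\begin{equation}
s_b(T)>\int\frac{dp}{2\pi}\,f(p)\,g\!\left(\frac{\ell(p)}{\nu}\right)
\geq s_a(\nu T).
\label{main2}
\end{equation}
Since $s_a$ increases with temperature, it follows that
\begin{equation}
T_f<T_i\ \ \text{always},\qquad T_f<T_i/\nu\ \ \text{if balanced}.
\label{main3}
\end{equation}
The first bound is optimal, because $T_f/T_i\to1$ when all populations but one
tend to zero. At high temperature the middle expression in Eq.~(\ref{main2})
approaches $s_a+n\ln\nu$, which is the exact classical value.

We start from the thermodynamic Bethe ansatz (TBA), in the form given in Sec.~IV
of Ref.~\cite{Lee}. Charges have rapidity $k$. Spin strings have rapidity
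$\lambda$ and a label $\alpha=(r,j)$, with level $1\leq r\leq\nu-1$ and length
$j\geq1$. For functions of $(\alpha,\lambda)$, products are pointwise and
$\langle F,G\rangle=\sum_\alpha\int F_\alpha G_\alpha\,d\lambda$. Define
\begin{equation}
A^k_\alpha(\lambda)=\delta_{r1}\,a_j(\lambda-k),\qquad
a_j(\lambda)=\frac{jc/2\pi}{\lambda^2+j^2c^2/4}.
\end{equation}
The strings scatter through a symmetric convolution operator $\mathcal T$. In
Fourier space, with $y=|\omega|c/2$,
\begin{align}
(1+\mathcal T)_{rj,r'j'}&=J_{jj'}
\left(\delta_{rr'}-\frac{\delta_{|r-r'|,1}}{2\cosh y}\right),\nonumber\\
J_{jj'}&=\coth y\,\big[e^{-|j-j'|y}-e^{-(j+j')y}\big].
\end{align}
Order the chemical potentials as $\mu_1\geq\dots\geq\mu_\nu$ and put
$d_\alpha=j(\mu_r-\mu_{r+1})/T$. Equal populations correspond to $d=0$. The TBA
equations are
\begin{align}
\varepsilon(k)&=k^2-\mu_1-T\Phi(k),\label{charge}\\
\Phi(k)&=\langle A^k,\ln(1+e^{-\xi})\rangle,\label{Phi}\\
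\xi&=d-\int dk\,L(k)A^k+\mathcal T\ln(1+e^{-\xi}),\label{spin}
\end{align}
where $L=\ln(1+e^{-\varepsilon/T})$. The occupation numbers are
$\theta=1-e^{-L}$ for charges and $\vartheta=1/(1+e^\xi)$ for strings. The charge
density $\rho=\theta w/2\pi$ and the density of string states $\sigma$ obey
\begin{equation}
w(k)=1+2\pi\langle A^k,\vartheta\sigma\rangle,\quad
(1+\mathcal T\vartheta)\sigma=\int dk\,\rho A^k .
\label{dens}
\end{equation}
Finally, $n=\int\rho\,dk$ and
\begin{equation}
s_b=\int\rho\,g(L)\,dk+\langle\sigma,h(\vartheta)\rangle .
\label{entropy}
\end{equation}

These equations rest on the string hypothesis. For $\nu=2$ they agree numerically
with an independent transfer-matrix solution \cite{Patu}. We take them as our
input in their usual sense: for bounded $L\geq0$, Eq.~(\ref{spin}) has a unique
solution that depends smoothly on $L$, and the string sums may be differentiated
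term by term. Equations (\ref{Phi}) and (\ref{spin}) then define a functional
$\Phi[L]$ that commutes with translations in $k$. We make no expansion in $c$ or
$T$.

\emph{Step 1: the spin sector is convex.} Let
$t^k=(1+\mathcal T\vartheta)^{-1}A^k$, and define the symmetric kernel
\begin{equation}
K(k,k')=\langle A^k,\vartheta t^{k'}\rangle
=\langle A^k,(\vartheta^{-1}+\mathcal T)^{-1}A^{k'}\rangle .
\label{K}
\end{equation}
We write $KF$ for $\int K(k,k')F(k')\,dk'$. Equation (\ref{dens}) gives
$\sigma=\int\rho\,t^k\,dk$, and therefore
\begin{align}
w&=1+K(\theta w),\label{w}\\
s_b&=\int\rho\,[g(L)+\Sigma]\,dk,\quad
\Sigma(k)=\langle t^k,h(\vartheta)\rangle\geq0 .
\label{sb}
\end{align}
The sign of $\Sigma$ comes from $t^k\geq0$, which we now show.

The operator $\mathcal T$ has entries of both signs. We remove them in the
standard way, by applying
$(J^{-1})_{jj'}=\delta_{jj'}-\delta_{|j-j'|,1}/(2\cosh y)$. With
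$u(\lambda)=1/[2c\cosh(\pi\lambda/c)]$, the equation for $t^k$ becomes
\begin{align}
t^k_{r,j}={}&\delta_{r1}\delta_{j1}\,u(\lambda-k)\nonumber\\
&+\sum_\pm u*\big\{[(1-\vartheta)t^k]_{r,j\pm1}+[\vartheta t^k]_{r\pm1,j}\big\}.
\label{walk}
\end{align}
Terms with $j=0$, $r=0$ or $r=\nu$ are omitted. There is no source at $j=\infty$,
so the solution is obtained by iteration.

Because $\int u=1/2$, the iteration describes a random walk, and $2t^k$ is its
expected density of visits. The walker starts at $\alpha=(1,1)$ with $\lambda-k$
distributed as $2u$. At each step it changes $j$ by $\pm1$ with probability
$(1-\vartheta)/2$ each, or $r$ by $\pm1$ with probability $\vartheta/2$ each. It
then shifts $\lambda$ by an amount distributed as $2u$. It is removed when $j=0$,
$r=0$ or $r=\nu$. The sum $r+j$ performs a simple random walk, and the walker is
removed before or when this sum reaches $1$. Hence the iteration converges and
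$t^k\geq0$. Moreover, the probability of surviving $N$ steps tends to zero as
$N\to\infty$, uniformly in $\vartheta$.

The integral
$\int K(k',k)\,dk'=\sum_j\int\vartheta_{1,j}t^k_{1,j}\,d\lambda$ is half the
expected number of steps that leave the level $r=1$. The successive values of $r$
form a simple random walk on $\{1,\dots,\nu-1\}$, possibly stopped early. Such a
walk visits $r=1$ at most $2(1-1/\nu)$ times on average. Thus
\begin{equation}
K>0,\qquad\int K(k,k')\,dk'\leq1-\frac1\nu ,
\label{Kbound}
\end{equation}
and in particular $w>1$.

The kernel is also local on the scale $c$, in the sense that
\begin{equation}
\int_{|k-k'|>R}K(k,k')\,dk'\to0\quad\text{as }R/c\to\infty ,
\label{local}
\end{equation}
uniformly in $k$ and $\vartheta$. Indeed, the first $N$ steps contribute at most
a fixed finite sum of convolutions of $u$ and the $a_j$. The later steps carry a
total weight no larger than the survival probability.

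Now vary $L$ at fixed $d$. Equation (\ref{spin}) gives
$\delta\xi=-\int\delta L(k)\,t^k\,dk$. Inserting this in Eqs.~(\ref{Phi}) and
(\ref{K}), with $\delta(\vartheta^{-1})=e^\xi\delta\xi$, we find
\begin{align}
\delta\Phi&=K\,\delta L,\label{dPhi}\\
\delta K(k,k')&=\int C(k,k',k'')\,\delta L(k'')\,dk'',\label{dK}\\
C(k,k',k'')&=\sum_\alpha\int\big[\vartheta(1-\vartheta)\,
t^kt^{k'}t^{k''}\big]_\alpha\,d\lambda .
\end{align}
These are the usual response formulas of the TBA (see, e.g., Ref.~\cite{Doyon}).
What matters here is their sign. Since $t^k\geq0$, the function $C$ is
nonnegative, and for fixed $k$ it is a positive semidefinite kernel in $k'$ and
$k''$. Hence $\Phi[L](k)$ is a convex functional of $L$ at every $k$.

\emph{Step 2: a bound on the slope of the charge energy.} Fix a real $q$ and put
$D(k)=\varepsilon(k+q)-\varepsilon(k)$. Translation covariance and the convexity
of $\Phi$ and of $\ln(1+e^{-\varepsilon/T})$ give
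\begin{equation}
\Phi(\cdot+q)-\Phi\geq K[L(\cdot+q)-L]\geq-K(\theta D)/T .
\end{equation}
By Eq.~(\ref{charge}), $D\leq2kq+q^2+K(\theta D)$. Translation covariance also
gives $\Phi'=KL'$, that is, $\varepsilon'=2k+K(\theta\varepsilon')$. Together with
Eq.~(\ref{w}), this shows that $Z=D-q\varepsilon'-q^2w$ satisfies
$Z\leq K(\theta Z)$.

The terms of $Z$ that grow with $k$ cancel. The remaining terms are bounded,
because $\Phi$ and $w$ are bounded and $|a_j'|\leq2a_j/c$. Equation
(\ref{Kbound}) then gives $\sup Z\leq(1-1/\nu)\max(\sup Z,0)$, so $Z\leq0$. We
have shown that, for all $k$ and $q$,
\begin{equation}
\varepsilon(k+q)\leq\varepsilon(k)+q\,\varepsilon'(k)+q^2w(k).
\label{key}
\end{equation}
The left side is at least $\varepsilon_0=\min\varepsilon$. Choosing
$q=-\varepsilon'/2w$ yields
\begin{equation}
\varepsilon'(k)^2\leq4w(k)\,[\varepsilon(k)-\varepsilon_0].
\label{slope}
\end{equation}
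The effective velocity $|\varepsilon'|/w$ is thus at most the velocity of a free
particle with the same energy above the band bottom.

\emph{Step 3: the charge entropy.} For $0<\ell<m$ define
\begin{equation}
W_T(\ell|m)=\frac{\sqrt T}{2\pi}
\left[\ln\frac{e^m-1}{e^\ell-1}\right]^{-1/2}.
\end{equation}
In an ideal spinless gas with $\ell(0)=m$, the density of particles with
$\ell(p)$ in an interval $d\ell$ is $W_T(\ell|m)\,d\ell$. The total density
$\int_0^mW_T\,d\ell$ increases with $m$. Let $m_T$ be the value at which it equals
$n$. For a decreasing function $F$ put
\begin{equation}
B_T[F|m]=nF(m)+\int_0^m[F(\ell)-F(m)]\,W_T(\ell|m)\,d\ell .
\end{equation}
Then $B_T[F|m_T]=\int f\,F(\ell(p))\,dp/2\pi$, and in particular
$s_a(T)=B_T[g|m_T]$. If $F$ is strictly decreasing,
\begin{equation}
B_T[F|m]>B_T[F|m_T]\qquad\text{for }m<m_T .
\label{compare}
\end{equation}
To see this, write the right side as
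$nF(m)+\int_0^{m_T}[F(\ell)-F(m)]W_T(\ell|m_T)\,d\ell$. The integrand is negative
for $\ell>m$, and $W_T(\ell|m_T)<W_T(\ell|m)$ for $\ell<m$.

Return to the mixed gas, and let $m=\max L=L(k_0)$. We have
$|L'|=\theta|\varepsilon'|/T$ and
$\varepsilon-\varepsilon_0=T\ln[(e^m-1)/(e^L-1)]$. Equation (\ref{slope})
therefore reads $\rho\geq\frac12\sqrt w\,W_T(L|m)|L'|$. Introduce the monotone
envelopes
\begin{equation}
L_+(k)=\max_{k'\geq k}L(k'),\qquad L_-(k)=\max_{k'\leq k}L(k').
\end{equation}
Each runs between $0$ and $m$. They vary on opposite sides of $k_0$, and they
coincide with $L$ wherever they vary. Hence
\begin{equation}
\rho\geq\frac{\sqrt w}{2}\sum_\pm W_T(L_\pm|m)\,|L_\pm'| .
\label{rho}
\end{equation}
Integrating and using $w>1$, we get $n>\int_0^mW_T(\ell|m)\,d\ell$, so $m<m_T$.
Multiplying by $g(L)-g(m)\geq0$ before integrating gives
\begin{equation}
\int\rho\,g(L)\,dk\geq B_T[g|m]>s_a(T).
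\label{chargebound}
\end{equation}
Since $\Sigma\geq0$, this establishes Eq.~(\ref{main1}). The charges of the mixed
gas alone carry more entropy than the whole separated gas.

\emph{Step 4: the spin entropy.} Now let $d=0$. In the definition of $\Sigma$,
insert $h(\vartheta)=\vartheta\xi+\ln(1+e^{-\xi})$, then use Eq.~(\ref{spin}) and
$\mathcal T\vartheta t^k=A^k-t^k$. The result is
\begin{equation}
\Sigma=\Phi-KL .
\label{Sigma}
\end{equation}
By Eqs.~(\ref{dPhi}) and (\ref{dK}), $\delta\Sigma=-(\delta K)L$. This is
nonpositive when $\delta L\geq0$, because $C\geq0$. Therefore
\begin{equation}
\Sigma[L](k)\geq\Sigma[M](k)\quad\text{whenever }0\leq L\leq M .
\label{mono}
\end{equation}

For constant $L=\ell$, the functional $\Phi$ takes a constant value $\phi(\ell)$.
The kernels then enter only through their integrals, so $\phi$ does not depend on
$c$. It can be read off from the limit $c\to0$, in which the TBA is local in $k$
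and reduces to that of $\nu$ ideal gases \cite{Takahashi,Schlottmann}. There
$L=\nu\ln(1+z)$ with $z=e^{(\mu_1-k^2)/T}$, while Eq.~(\ref{charge}) reads
$\ln(e^L-1)=\ln z+\phi(L)$. Hence
\begin{equation}
\phi(\ell)=\ln\frac{e^\ell-1}{e^{\ell/\nu}-1}.
\end{equation}
For $\nu=2$ this also follows directly from the constant solution
$1+e^{\xi_j}=(j+e^{-\ell/2})^2$. By Eq.~(\ref{Sigma}), the corresponding value of
$\Sigma$ is
\begin{equation}
\Sigma_0(\ell)=\phi(\ell)-\ell\phi'(\ell)=g(\ell/\nu)-g(\ell).
\label{S0}
\end{equation}
Equation (\ref{mono}) shows that $\Sigma_0$ is decreasing and that
$\Sigma(k)\geq\Sigma_0(m)$.

We next need an identity that is a form of the dilogarithm trick of the TBA
\cite{Zamolodchikov}. If $M\geq0$ is bounded, monotone and Lipschitz, then
\begin{equation}
\int\Sigma[M]\,M'\,dk=\int_{M(-\infty)}^{M(+\infty)}\Sigma_0(\ell)\,d\ell .
\label{flux}
\end{equation}
To derive it, let $\Phi_\tau=\Phi[\tau M]$ for $0\leq\tau\leq1$, with kernel
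$K_\tau$. Then $\partial_\tau\Phi_\tau=K_\tau M$ and $\Phi_\tau'=\tau K_\tau M'$.
Equations (\ref{local}) and (\ref{dPhi}) imply that
$\Phi_\tau\to\phi(\tau M(\pm\infty))$ as $k\to\pm\infty$. The symmetry of
$K_\tau$ gives
\begin{align}
\frac{d}{d\tau}\Big(\tau\int M'\Phi_\tau\,dk\Big)
&=\int(M'\Phi_\tau+M\Phi_\tau')\,dk\nonumber\\
&=\big[M\phi(\tau M)\big]_{-\infty}^{+\infty}.
\end{align}
Integration over $\tau$ yields $\int M'\Phi\,dk=\int\phi\,d\ell$, with the limits
of Eq.~(\ref{flux}). By symmetry again and an integration by parts,
$\int M'KM\,dk=\int M\Phi'\,dk=\int\ell\phi'\,d\ell$. Subtracting these two
relations gives Eq.~(\ref{flux}).

For $0<\ell<m$, choose $M=\max(L_\pm,\ell)$, which lies above $L$. Equations
(\ref{mono}) and (\ref{flux}) give
\begin{align}
&\int_{L_\pm>\ell}[\Sigma(k)-\Sigma_0(m)]\,|L_\pm'|\,dk\nonumber\\
&\qquad\geq\int_\ell^m[\Sigma_0(\ell')-\Sigma_0(m)]\,d\ell' .
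\end{align}
The function $W_T(\cdot|m)$ increases from zero, so it is a positive
superposition of step functions. Averaging the last inequality over $\ell$ with
the measure $dW_T(\ell|m)$ inserts $W_T$ as a weight on both sides. Since
$\Sigma\geq\Sigma_0(m)$, Eq.~(\ref{rho}) then gives
$\int\rho\,\Sigma\,dk\geq B_T[\Sigma_0|m]$. We add the charge entropy from
Eq.~(\ref{chargebound}) and use Eqs.~(\ref{S0}) and (\ref{compare}):
\begin{equation}
s_b(T)\geq B_T[g(\cdot/\nu)|m]>B_T[g(\cdot/\nu)|m_T].
\end{equation}
This is the first inequality in Eq.~(\ref{main2}).

For the second, substitute $\ell=\nu v$:
\begin{equation}
B_T[g(\cdot/\nu)|m_T]=\int_0^{m_T/\nu}g(v)\,\nu W_T(\nu v|m_T)\,dv .
\label{rescale}
\end{equation}
The derivative of $\ln(e^{\nu v}-1)$ is at most $\nu$ times that of
$\ln(e^v-1)$. Hence
\begin{equation}
\nu W_T(\nu v|m_T)\geq W_{\nu T}(v|m_T/\nu).
\end{equation}
The left side integrates to $n$, so $m_T/\nu\leq m_{\nu T}$. It also follows that
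Eq.~(\ref{rescale}) is at least $B_{\nu T}[g|m_T/\nu]$. By Eq.~(\ref{compare}),
this is at least $s_a(\nu T)$, which completes the derivation.

We now turn to attraction, and to the uniform three-dimensional gas of
Ref.~\cite{Zhou} with two equal populations. That work found one inversion
temperature on the BCS side. We show that for scattering length $a>0$ and
sufficiently small $k_Fa$ there are at least three. As $T_i$ rises, mixing heats,
cools, heats and cools again.

The input is the established molecular limit \cite{NSR,Petrov,Haussmann}. Let
$E_a$ be the Fermi energy of the separated gas, and now let $\tau=T/E_a$. As
$k_Fa\to0^+$ at fixed $\tau$, the mixed gas becomes an ideal Bose gas of dimers,
with density $n/2$ and twice the atomic mass. Entropies of atoms and dimers were
matched in the same way for Feshbach sweeps in Refs.~\cite{Carr,Williams}.

Mixing heats exactly when $s_b(T_i)<s_a(T_i)$. For small $\tau$ we have
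$s_b\propto\tau^{3/2}$ and $s_a\propto\tau$, so it heats. For large $\tau$ we have
$s_b/n\sim\frac34\ln\tau$ and $s_a/n\sim\frac32\ln\tau$, so it heats again. In
between lies a cooling window. Above condensation, with dimer fugacity
$e^{-\gamma}$,
\begin{align}
\tau&=\big[3\sqrt{2\pi}\,\mathrm{Li}_{3/2}(e^{-\gamma})\big]^{-2/3},\\
\frac{s_b}{n}&=\frac54\,
\frac{\mathrm{Li}_{5/2}(e^{-\gamma})}{\mathrm{Li}_{3/2}(e^{-\gamma})}
+\frac\gamma2 .
\end{align}
Take $\gamma=1/16$ in the convergent series \cite{Robinson}
\begin{equation}
\mathrm{Li}_\beta(e^{-\gamma})=\Gamma(1-\beta)\gamma^{\beta-1}
+\sum_{j\geq0}\zeta(\beta-j)\frac{(-\gamma)^j}{j!}.
\end{equation}
The terms through $j=2$ give $\mathrm{Li}_{3/2}=1.8170$ and
$\mathrm{Li}_{5/2}=1.2123$, and the remainders are below $10^{-5}$. Thus
$\tau=0.17497$ and $s_b/n>0.865$.

The chemical potential of the separated gas is below $E_a$, so
\begin{equation}
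\frac{s_a}{n}\leq\frac{3\tau}{2}\int dy\,(1+\tau y)_+^{1/2}\,
h\!\left(\frac1{1+e^y}\right),
\end{equation}
where $(\cdot)_+$ is the positive part. The last factor is even in $y$, has
integral $\pi^2/3$, and is at most $(1+|y|)e^{-|y|}$. For $Y\geq0$ we also have
$(1+Y)^{1/2}+(1-Y)_+^{1/2}\leq2+(Y-3)_+/4$. Since $3/\tau>17$, these facts give
$s_a/n\leq\pi^2\tau/2+10^{-6}<0.864$. Mixing therefore cools at this temperature.

The three strict inequalities persist for small nonzero $k_Fa$. At such a fixed
coupling and far above the binding energy, the dimers dissociate and
$s_b-s_a\to n\ln2$, so mixing cools once more. This gives three changes of sign.

Attraction can heat in one dimension too. Strongly bound pairs form a hard-core
gas \cite{Fuchs}. Between the Fermi energy and the binding energy its entropy per
atom grows as $\frac14\ln T$, against $\frac12\ln T$ for the separated gas. The
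condition $c>0$ in Eq.~(\ref{main3}) therefore cannot be dropped.

Finally we consider the protocol proposed in Ref.~\cite{Zhou}, applied to the
repulsive one-dimensional gas. Two equal populations in a box $|x|<R$ feel Zeeman
potentials $\pm bx$, and $b$ is slowly reduced to zero. We take the initial
separation to be complete, with each species in its own half. For a weak gradient
this requires spin-selective walls at $x=0$, which are also withdrawn slowly. For
every $b>0$ and $c>0$ we find
\begin{equation}
T_f<\tfrac23\,T_i .
\label{gradient}
\end{equation}

The initial clouds are not uniform, and their entropy can exceed $s_a(T_i)$, so a
further comparison is needed. Each cloud is an ideal gas in a linear potential. In
a large box at fixed $bR$, the number of its levels below $E$ is $Rp(E)/\pi$,
where
\begin{equation}
p(E)=\frac1R\int_0^R(E-bx)_+^{1/2}\,dx .
\end{equation}
It thus has the thermodynamics of a uniform gas with dispersion $E(p)$. With
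$X=E^{1/2}$ and $Y=(E-bR)_+^{1/2}$,
\begin{equation}
p\,\frac{dp}{dE}=\frac23\left(\frac{X^2-Y^2}{bR}\right)^2
\frac{X^2+XY+Y^2}{(X+Y)^2}\leq\frac23 .
\end{equation}
Hence $E(p)-3p^2/4$ is nondecreasing for $p>0$.

Let $f_1$ and $f_2$ be the Fermi distributions for the dispersions $E(p)$ and
$3p^2/4$, both at temperature $T_i$ and density $n$. Then $f_1-f_2$ changes sign
once, from positive to negative, at some $p_*>0$. The concavity of $h$ and the
equality of the densities give
\begin{align}
&\int[h(f_1)-h(f_2)]\,dp\nonumber\\
&\qquad\leq\frac{3}{4T_i}\int(p^2-p_*^2)(f_1-f_2)\,dp\leq0 .
\end{align}
The initial entropy per unit length is therefore at most that of $f_2$, which is
$s_a(4T_i/3)$. By Eq.~(\ref{main2}), the final one exceeds $s_a(2T_f)$. This gives
Eq.~(\ref{gradient}).

To summarize, adiabatic mixing of repulsive Fermi gases in one dimension cools for
all couplings, temperatures and populations, and by more than a factor $\nu$ for
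$\nu$ equal components. With attraction, the dependence on temperature can be
richer than the single inversion found in Ref.~\cite{Zhou}. The repulsive results
take the TBA as their input, and the attractive result takes the molecular limit.
All of them concern equilibrium at constant entropy, so an experiment needs weak
integrability breaking to thermalize and a sufficiently slow ramp.

Two questions remain open. First, the ideal gas has $T_f=T_i/\nu^2$, so the best
uniform ratio lies between $1/\nu^2$ and our $1/\nu$. Second, we have not treated
repulsion in three dimensions. We do not expect an unconditional cooling law
there, because Kohn--Luttinger pairing \cite{Kohn} should suppress the entropy of
the mixed gas at the very lowest temperatures.

\end{document}
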